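\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ZFm}{\mathbf{ZF}^-}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}

\begin{document}

\title[Prescribing the complexity of infinite computations]{Prescribing the Complexity of Infinite Computations in Models of Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkel constructed a $1$-counter B\"uchi automaton whose $\om$-language is a $\bP^0_2$-set in one model of $\ZFC$ and is not Borel in another. We construct a recursive sequence of such automata whose relative complexity can be prescribed at will: every constructible quasi-order on $\N$ is, in some ccc extension of $\LL$, exactly the Wadge order of their $\om$-languages.

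We also give an automaton whose $\om$-language is analytic-complete if and only if there is a non-constructible real. A further single automaton takes, in suitable $\om$-models, any analytic Wadge degree above the finite Boolean combinations of open sets. On the other hand, some $\Sigma^1_3$ consequence of the existence of $0^\sharp$ cannot be expressed by a reducibility between such languages.

The same results hold for $2$-tape B\"uchi automata and B\"uchi tiling systems.
\end{abstract}

\maketitle

\section{Introduction}

The topological complexity of an $\om$-language is measured by its Borel class and, more finely, by its Wadge degree. Here $A\le_W B$ means that $A$ is a continuous preimage of $B$. For a regular $\om$-language both invariants can be computed from an automaton, see \cite{PP}. A single counter changes the picture: real-time $1$-counter B\"uchi automata reach the topological complexity of Turing machines \cite{Fin06}.

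In \cite{Fin09} Finkel showed that this complexity may depend on the model of set theory. He built a real-time $1$-counter B\"uchi automaton whose $\om$-language is not Borel if $\VV=\LL$, and is a $\bP^0_2$-set if $\om_1^\LL<\om_1$. He later obtained independence results on the cardinality of complements \cite{Fin11}, on the Wadge game between two given languages \cite{Fin13}, and over theories with inaccessible cardinals \cite{Fin15}. With Skrzypczak he extended the theorem to Petri nets \cite{FS}.

Related facts are known for analytic sets. By results of Martin and Harrington \cite{Har}, all non-Borel analytic sets are complete exactly when every real has a sharp. Without sharps there may be incomparable degrees, even for Kleene reducibility \cite{HS,Wei}, and Welch \cite{Wel} made two such degrees comparable by class forcing. Under Martin's Axiom and $\neg\mathbf{CH}$, any $\aleph_1$-dense subset of $2^\om$ is carried onto any other by a homeomorphism \cite{BB}, so ccc forcing can identify many degrees at once.

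We show that the dependence on the model can be controlled completely. We construct real-time $1$-counter B\"uchi automata with the following properties.
\begin{enumerate}[(1)]
\item There is a recursive sequence $(\A_n)$ such that each $L(\A_n)$ is $\bP^0_2$-complete if $\om_1^\LL<\om_1$ and is not Borel otherwise. For \emph{every} quasi-order ${\preceq}\in\LL$ on $\N$ there is a ccc extension of $\LL$ in which
\[ L(\A_i)\le_W L(\A_j)\iff i\preceq j. \]
When $i\not\preceq j$ there is not even a Borel reduction (Theorem \ref{main}).
\item For a second sequence the Wadge order can be prescribed with $\bS^1_1$-complete languages at the top (Theorem \ref{top}).
\item There is an automaton whose $\om$-language is $\bS^1_1$-complete if and only if some real is not constructible. Thus adding any real to $\LL$ changes its complexity (Theorem \ref{onereal}).
\item There is one automaton whose $\om$-language has, in a suitable $\om$-model, the Wadge degree of any given analytic set which is not a finite Boolean combination of open sets (Theorem \ref{universal}).
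\end{enumerate}
The first statement is our main result, and it contains Finkel's theorem. His two models have different cardinals, whereas the ccc extensions in (1) all have the cardinals of $\LL$. Statement (4) is a short application of a theorem of Hamkins and Williams \cite{HW}, and it uses ill-founded models.

We also examine the limits of these results. In (1), no other kind of change is possible without collapsing $\om_1$, and (4) cannot be obtained by forcing. A reducibility between two of our languages is a $\Sigma^1_3$ sentence, and one might expect every $\Sigma^1_3$ consequence of the existence of $0^\sharp$ to be of this form. Theorem \ref{limit} shows that this is false.

For the main proof we split a thin coanalytic set into stationary pieces and attach Cohen generic reals to its points. To reduce the $i$-th language to the $j$-th, one has to produce reals which are eventually different from certain of these Cohen reals. Forcing can supply such reals for the pairs $i\preceq j$ without supplying them for any other pair.

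Sections 2 and 3 reduce the problem to the construction of effective coanalytic sets. Section 4 introduces the thin set and the forcing. The main results are proved in Section 5.

\section{Automata}

\begin{defi}
A real-time $1$-counter B\"uchi automaton is a tuple $\A=(K,\Sigma,\Delta,q_0,F)$, where $K$ and $\Sigma$ are finite, $q_0\in K$, $F\subseteq K$ and
$\Delta\subseteq K\times\Sigma\times\{0,1\}\times K\times\{-1,0,1\}$.
A run on $x\in\Sigma^\om$ is a sequence of pairs $(q_n,m_n)\in K\times\N$, starting with $(q_0,0)$, such that
\[(q_n,\ x(n),\ \min(m_n,1),\ q_{n+1},\ m_{n+1}-m_n)\in\Delta\quad\text{for all }n.\]
The $\om$-language $L(\A)$ consists of the words having a run which visits $F$ infinitely often.
\end{defi}

From now on \emph{automaton} means real-time $1$-counter B\"uchi automaton. The set $L(\A)$ is always effective analytic, that is, $\Sigma^1_1$. Call a set \emph{simple} if it is a finite Boolean combination of open sets. We need only one result about automata.

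\begin{pro}[{\cite{Fin06}, \cite[Section 5]{Fin09}}]\label{sim}
There are a finite alphabet $\Omega$, a continuous injection $\iota:2^\om\to\Omega^\om$ and a simple set $N$ disjoint from $\iota(2^\om)$ with the following property. From a $\Sigma^1_1$-formula defining $A\subseteq 2^\om$ one can compute an automaton $\A$ such that $\ZFC$ proves $L(\A)=\iota(A)\cup N$.

The same holds, with other $\iota$ and $N$, for $2$-tape B\"uchi automata and for B\"uchi tiling systems. \qed
\end{pro}

In the notation of \cite{Fin09}, where the last two models are defined, $\iota=\phi_K\circ h_K\circ\theta_S$ and $N=\phi_K(h_K(\Gamma^\om)^-)$. For $2$-tape automata one applies a further continuous injection and adds the complement of its range. For tiling systems $N$ is empty.

\section{Topology}

We use \cite{Kec,Mos} for descriptive set theory. A function $f$ \emph{reduces} $A$ to $B$ if $A=f^{-1}(B)$. We write $A\le_W B$ if there is a continuous reduction, $A\le_B B$ if there is a Borel one, and $A\equiv_W B$ if $A\le_W B\le_W A$.

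Let $\WO\subseteq 2^\om$ be the set of codes of well-orders, and let $|w|$ be the order type of $w\in\WO$. The set $\WO$ is $\bP^1_1$-complete. By the Boundedness Theorem, the order types in an analytic subset of $\WO$ are bounded below $\om_1$.

We must check that the coding of Proposition \ref{sim} preserves Wadge degrees. For Borel sets this kind of statement goes back to \cite{Fin06}. Our sets are not Borel, so we give a proof which uses no determinacy.

\begin{lem}\label{pad}
Suppose that $A\subseteq 2^\om$ is not simple, that $\iota:2^\om\to\Sigma^\om$ is a continuous injection, and that $N$ is simple and disjoint from $\iota(2^\om)$. Then $\iota(A)\cup N\equiv_W A$.
\end{lem}

\begin{proof}
We first show that a simple set $S$ reduces continuously to any non-simple subset $B$ of a Cantor space. Let $F_0$ be the whole space and
$F_{n+1}=\overline{F_n\cap B}\cap\overline{F_n\setminus B}$.
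On $F_n\setminus F_{n+1}$ the set $B$ agrees with the closed set $\overline{F_n\cap B}$. As $B$ is not simple, no $F_n$ is empty.

Let $S$ be a Boolean combination of $n$ open sets. While reading a word $y$, we can guess whether $y\in S$ with at most $n$ changes of mind, the last guess being correct. We output the letters of a target point, which lies in $B$ exactly when the current guess is positive. The first target is taken in $F_n$. At the $k$-th change of mind the target lies in $F_{n-k+1}$. It can therefore be replaced by a point of $F_{n-k}$ which is on the other side of $B$ and extends the output so far. This defines the reduction.

Now put $A'=\iota(A)\cup N$. The map $\iota$ reduces $A$ to $A'$. For the converse, let $K$ be the closed set of points having no clopen neighbourhood on which $A$ is simple. By compactness $K\ne\emptyset$. Partition $\Sigma^\om\setminus\iota(K)$ into basic clopen sets $O_n$ on which $A'$ is simple, and choose $x_n\in K$ with $\iota(x_n)$ as close as possible to $O_n$.

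Let $f=\iota^{-1}$ on $\iota(K)$. On $O_n$ let $f$ be a continuous reduction of $A'\cap O_n$ to $A$ whose values share their first $n$ letters with $x_n$. It exists by the first part, as $x_n\in K$. Then $f^{-1}(A)=A'$. If points $y_k\in O_{n_k}$ converge to $\iota(x)$ with $x\in K$, then $n_k\to\infty$ and the diameters of the $O_{n_k}$ tend to $0$. Hence $\iota(x_{n_k})\to\iota(x)$, and so $f(y_k)\to x$. Thus $f$ is continuous.
\end{proof}

\begin{cor}\label{transfer}
From a $\Pi^1_1$-formula defining $C\subseteq 2^\om$ one can compute an automaton $\A$ such that $\ZFC$ proves: if $C$ is not simple, then $L(\A)\equiv_W 2^\om\setminus C$. \qed
\end{cor}

We call $\A$ the automaton \emph{associated} with $C$. We freely replace $2^\om$ by spaces recursively homeomorphic to it.

\section{A thin effective coanalytic set}

We follow \cite{Jech} for constructibility and forcing, with the usual conventions about generic extensions of $\LL$. The theory $\ZFm$ is set theory without the Powerset Axiom.

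Let $\Lambda$ be the set of ordinals $\gamma$ such that $\LL_\gamma\models\ZFm$ and each element of $\LL_\gamma$ is definable in $\LL_\gamma$ without parameters. Such levels are a classical tool for building coanalytic sets, see \cite{Mil89}. Let $(\gamma_\alpha)$ be the increasing enumeration of $\Lambda$. For $i\in\N$ put
\[ S_i=\{\alpha\mid \LL_{\gamma_\alpha}\models\text{``there are exactly $i+1$ uncountable cardinals''}\}. \]
These sets are pairwise disjoint. The next lemma is proved by the condensation argument familiar from Jensen's proof of $\diamondsuit$.

\begin{lem}\label{levels}\hfill
\begin{enumerate}[\rm(1)]
\item $\Lambda$ is a cofinal subset of $\om_1^\LL$, of order type $\om_1^\LL$.
\item If $\alpha\in S_i$, then $\alpha$ is the first uncountable cardinal of $\LL_{\gamma_\alpha}$.
\item In $\LL$, each $S_i$ is stationary in $\om_1$.
\end{enumerate}
\end{lem}

\begin{proof}
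Let $M$ be $\LL$, or a level of $\LL$ which satisfies $\ZFm$ and has an uncountable cardinal. Put $\delta=\om_1^M$. The elements of $\Lambda\cap M$ are countable in $M$, so they are below $\delta$. Suppose that their supremum $\xi$ is below $\delta$. The structure $\LL_\delta$ satisfies $\ZFm$ and ``every set is countable'', and $\xi$ is definable in it. Its definable elements form a transitive elementary submodel which is countable in $M$. This submodel is some $\LL_\gamma$ with $\gamma\in\Lambda$ and $\xi<\gamma<\delta$, a contradiction. So $\Lambda\cap M$ is cofinal in $\delta$, and it has order type $\delta$ because $\delta$ is regular in $M$. This gives (1) and (2).

For (3), work in $\LL$ and suppose that $Z$ is the $<_\LL$-least club disjoint from $S_i$. It is definable in $\LL_{\om_{i+2}}$. The definable elements of this structure collapse to some $\LL_{\gamma_\alpha}$ with $\alpha\in S_i$. By (2), $\om_1$ collapses to $\alpha$. Hence $Z$ is unbounded in $\alpha$, and $\alpha\in Z$, a contradiction.
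\end{proof}

We code each level by a real. Let $t\in 2^\om$ be the theory of $\LL_{\gamma_\alpha}$, and list $\om^\om\cap\LL_{\gamma_\alpha}$ as $u_0,u_1,\dots$ in the order of first definitions. Put
\[ v(n)=t(n)+2\max_{m\le n}u_m(n),\qquad d_\alpha=0^{v(0)}1\,0^{v(1)}1\,0^{v(2)}1\cdots. \]
Then $d_\alpha$ is Turing equivalent to $t$. It computes a copy of $\LL_{\gamma_\alpha}$ with its satisfaction relation, and so it computes every real of $\LL_{\gamma_\alpha}$. The growth of $v$ will matter only in Theorem \ref{top}. Let
\[ D=\{d_\alpha\mid\alpha<\om_1^\LL\},\qquad D_i=\{d_\alpha\mid\alpha\in S_i\}. \]

\begin{lem}\label{thin}
The sets $D$ and $D_i$ are $\Pi^1_1$, uniformly in $i$. Every analytic subset of $D$ is countable.
\end{lem}

\begin{proof}
A word is in $D$ iff it is obtained as above from a complete consistent extension of $\ZFm+\VV=\LL$ whose model of definable elements is well-founded. Well-foundedness is $\Pi^1_1$, and the other conditions are arithmetical. The index $i$ can be read in the theory. Finally, there is a Borel map sending each $d_\alpha$ to a code of $\gamma_\alpha$, so the last assertion follows by boundedness.
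\end{proof}

Next we attach generic reals to the points of $D$. Let $z$ be a real and $P$ a partial order recursive in $z$. A filter on $P$ is \emph{$z$-generic} if it meets every dense set arithmetical in $z$ \cite{Fef}. Forcing for a fixed arithmetical formula is arithmetical, so the usual product lemma holds: a pair $(g,h)$ is $z$-generic iff $g$ is $z$-generic and $h$ is $(z\oplus g)$-generic.

Let $X=\prod_{k\in\N}\{0,\dots,k+1\}$. For points of $X$ and of its countable powers, genericity refers to finite approximations. For $c\in X$ put
\[ E(c)=\{x\in X\mid x(k)\ne c(k)\text{ for all but finitely many }k\}. \]
This is a dense meager $\bS^0_2$-set, so it is not a $\bP^0_2$-set. If $c$ is $z$-generic, then $c$ is not recursive in $z$, and no element of $E(c)$ is recursive in $z$.

List the codes in $\LL_{\gamma_\alpha}$ of Borel functions from $2^\om$ to $2^\om$, in the order of first definitions, and let $H_0,H_1,\dots$ be the functions they code. Put
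\[ z_\alpha=d_\alpha\oplus\bigoplus_m H_m(d_\alpha). \]
Let $c_\alpha=(c^e_\alpha)_{e\in\N^2}\in X^{\N^2}$ be the $z_\alpha$-generic point obtained by meeting the dense sets in the order of their definitions, always taking the first possible extension.

We shall use two properties of this construction. First, $c_\alpha$ is uniformly $\Delta^1_1$ in $d_\alpha$, since it is obtained by evaluating Borel codes and taking an $\om$-jump. Second, the construction is absolute for transitive models of $\ZFm$. Hence $d_\beta,z_\beta,c_\beta\in\LL_{\gamma_\alpha}$ for $\beta<\alpha$, and the sequence $(c_\beta)_{\beta<\alpha}$ is definable over $\LL_{\gamma_\alpha}$.

Our forcing is a variant of Miller's eventually different forcing \cite{Mil81}.

\begin{defi}
Work in $\LL$. For $e\in\N^2$, let $\PP_e$ consist of the pairs $(s,F)$, where $s$ is a finite initial segment of a point of $X$, $F\subseteq\om_1$ and $|F|\le|s|$. A pair $(s',F')$ extends $(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and
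\[ s'(k)\ne c^e_\beta(k)\quad\text{for all $\beta\in F$ and $|s|\le k<|s'|$.}\]
For $R\subseteq\N^2$, let $\PP_R$ be the finite support product of the $\PP_e$, $e\in R$.
\end{defi}

A stem $s$ can always be lengthened, since at most $k$ of the $k+2$ values are forbidden at position $k$. So the conditions with $2|F|\le|s|$ in each coordinate are dense. Two such conditions with the same support and stems are compatible, and therefore $\PP_R$ is ccc. In particular it preserves cardinals and stationary subsets of $\om_1$. For $e\in R$, the union $g_e$ of the stems of the generic filter at $e$ belongs to $E(c^e_\alpha)$ for every $\alpha$.

The key point is that nothing similar happens for $e\notin R$, even if the real is allowed to depend on $d_\alpha$ in a Borel way. The first step of the proof is in the spirit of Shelah's oracle chain condition \cite[Chapter IV]{She}.

\begin{lem}\label{pres}
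Let $R\in\LL$ and let $G$ be $\PP_R$-generic over $\LL$. In $\LL[G]$, for every Borel function $h:2^\om\to 2^\om$ there is $\alpha_0<\om_1$ such that $c^e_\alpha$ is $h(d_\alpha)$-generic whenever $\alpha_0\le\alpha<\om_1$ and $e\notin R$.
\end{lem}

\begin{proof}
Let $\PP_{R,\alpha}$ be the set of conditions whose sets $F$ are contained in $\alpha$, and put $G_\alpha=G\cap\PP_{R,\alpha}$. For $p\in\PP_R$ let $p^-$ be obtained by intersecting each $F$ with $\alpha$. Then $p$ extends $p^-$, and $p^-$ extends each element of $\PP_{R,\alpha}$ which $p$ extends. So $G_\alpha$ is a filter.

We consider only $\alpha$ with $R\in\LL_{\gamma_\alpha}$. Then $\PP_{R,\alpha}$ is definable over $\LL_{\gamma_\alpha}$. Naming conditions by their first definitions, we regard it as a partial order recursive in $d_\alpha$. Let $e\notin R$ and $u=z_\alpha\oplus c^e_\alpha$.

\smallskip\noindent\emph{Step 1: $G_\alpha$ is $u$-generic.}
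Let $O\subseteq\PP_{R,\alpha}$ be dense and arithmetical in $u$. As $O\in\LL$, it suffices to show that every $p\in\PP_R$ is compatible with an element of $O$. Let $J$ be the support of $p$, write $p(a)=(s_a,F_a)$, and put
\[ I=\{(a,\beta)\mid a\in J,\ \beta\in F_a\setminus\alpha\}. \]

The finite tuple $\bar c=(c^a_\beta)_{(a,\beta)\in I}$ is $u$-generic. Indeed, its part with $\beta=\alpha$ is $u$-generic by the product lemma, because $e\notin J$. For $\beta>\alpha$, the point $c_\beta$ is generic over every real of $\LL_{\gamma_\beta}$, and this level contains $u$ and the earlier parts. So we can apply the product lemma once for each $\beta$, in increasing order.

Call a finite approximation $\bar t=(t_{a,\beta})_{(a,\beta)\in I}$ \emph{suitable} if there is $q\in\PP_{R,\alpha}$ extending both $p^-$ and an element of $O$ such that, writing $q(a)=(s'_a,F'_a)$,
\begin{itemize}
\item $|s'_a|\ge|F'_a\cup F_a|$ for $a\in J$;
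\item $t_{a,\beta}(k)$ is defined and differs from $s'_a(k)$ for $(a,\beta)\in I$ and $|s_a|\le k<|s'_a|$.
\end{itemize}
Suitability is arithmetical in $u$. We check that it is dense. Given $\bar t$, we may assume that its entries have a common length $m\ge\max_a|s_a|$. Lengthen each $s_a$ to length $m$, avoiding at each new position $k$ the values $c^a_\beta(k)$ for $\beta\in F_a\cap\alpha$ and the values $t_{a,\beta}(k)$ for $\beta\in F_a\setminus\alpha$. There are at most $|F_a|\le k$ of them. This gives an extension of $p^-$. Extend it to an element of $O$, and then lengthen the stems to get a condition $q$ satisfying the first requirement. Finally, extend each $t_{a,\beta}$ beyond $m$, avoiding the values of $s'_a$.

So some approximation of $\bar c$ is suitable, with a witness $q$. Replacing $F'_a$ by $F'_a\cup F_a$ for $a\in J$ gives a common extension of $p$ and $q$.

\smallskip\noindent\emph{Step 2: $c^e_\alpha$ is $(z_\alpha\oplus G_\alpha)$-generic.}
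By Step 1 the pair $(c^e_\alpha,G_\alpha)$ is $z_\alpha$-generic. Now apply the product lemma in the other order.

\smallskip\noindent\emph{Step 3: for all large $\alpha$, $h(d_\alpha)$ is arithmetical in $z_\alpha\oplus G_\alpha$.}
Since $\om_1=\om_1^\LL$, universal Borel sets give a Borel function $H$ coded in $\LL$ and a real $r\in\LL[G]$ with $h(d)=H(d,r)$ for all $d$. By the ccc, $r$ has a countable name $\dot r\subseteq\N\times\PP_R$. For all large $\alpha$ this name belongs to $\LL_{\gamma_\alpha}$ and uses only conditions of $\PP_{R,\alpha}$. Then $r$ is its value under $G_\alpha$.

Consider any partial order $P$ on a subset of $\N$, any name $\rho\subseteq\N\times P$ and any $d\in 2^\om$. For the countably many Borel sets $B$ occurring in the code of $H$, define $p\Vdash(d,\rho)\in B$ by the usual recursion. A complement is forced if no extension forces the set, and a countable union is forced if densely many extensions force one of its terms. By induction on the code, this whole relation is a Borel function $\Psi(P,\rho,d)$, with $\Psi$ coded in $\LL$. The same induction shows that truth equals forcing for each filter which is generic over $P\oplus\rho\oplus d\oplus\Psi(P,\rho,d)$.

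The triple $(\PP_{R,\alpha},\dot r,d_\alpha)$ equals $\Phi(d_\alpha)$ for some Turing functional $\Phi$. There are only countably many functions $\Psi\circ\Phi$, which we extend by a constant where they are undefined. For all large $\alpha$ they are all coded in $\LL_{\gamma_\alpha}$. Then the forcing relation for our triple is recursive in $z_\alpha$. By Step 1, $h(d_\alpha)(n)=1$ iff some condition of $G_\alpha$ forces it. This proves Step 3.

The lower bounds on $\alpha$ do not depend on $e$, so Steps 2 and 3 give the lemma.
\end{proof}

\section{Complexity of infinite computations}

Let $\N^{<\om}\cup\{\infty\}$ be the one-point compactification of the discrete set $\N^{<\om}$, and put
\[ Y=(\N^{<\om}\cup\{\infty\})\times 2^\om\times X^\om. \]
This space is recursively homeomorphic to $2^\om$. Given $j\in\N$, we read a sequence $\pi=(i_1,\dots,i_m)$, $m\ge 0$, as the path
\[ i_m\to\cdots\to i_1\to i_0=j. \]
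Its \emph{origin} is $i_m$ and its \emph{edges} are the pairs $e_l=(i_{l+1},i_l)$, $l<m$. We say that $\bar x=(x_l)\in X^\om$ \emph{opens $\pi$ at $\alpha$} if $x_l\in E(c^{e_l}_\alpha)$ for all $l<m$. Define
\[ C_j=\{(\pi,d_\alpha,\bar x)\mid \pi\ne\infty,\ \alpha\in S_{i_m},\ \bar x\text{ opens $\pi$ at $\alpha$}\}. \]
By Lemma \ref{thin}, and since $c_\alpha$ is uniformly $\Delta^1_1$ in $d_\alpha$, the sets $C_j$ are $\Pi^1_1$ uniformly in $j$. They have three further properties.
\begin{enumerate}[(a)]
\item For each $\beta$, the elements of $C_j$ with middle coordinate $d_\beta$ form a $\bS^0_2$-set.
\item $D_j\le_W C_j$, by the map $d\mapsto(\emptyset,d,\bar x)$ with any fixed $\bar x$.
\item $C_j$ is not a $\bP^0_2$-set. Indeed, for $\alpha\in S_j$ the map $x\mapsto((j),d_\alpha,(x,x,\dots))$ reduces $E(c_\alpha^{(j,j)})$ to $C_j$.
\end{enumerate}
Let $\A_j$ be the automaton associated with $C_j$. By (c) and Corollary \ref{transfer}, $\ZFC$ proves $L(\A_j)\equiv_W Y\setminus C_j$.

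Fix a filter $G$ which is $\PP_{\N^2}$-generic over $\LL$. For a quasi-order ${\preceq}\in\LL$ on $\N$, that is, a reflexive and transitive relation, put
\[ R=\{(i,j)\mid i\preceq j,\ i\ne j\},\qquad \VV_\preceq=\LL[G\cap\PP_R]. \]
This is a ccc extension of $\LL$, and ${\preceq}\subseteq{\preceq'}$ implies $\VV_\preceq\subseteq\VV_{\preceq'}$. Notice that $(0,0)\notin R$.

\begin{lem}\label{key}
In $\VV_\preceq$, let $f:2^\om\to Y$ be a Borel function with $f^{-1}(C_j)\subseteq D$. If the set $S=\{\alpha\in S_i\mid f(d_\alpha)\in C_j\}$ is stationary, then $i\preceq j$.
\end{lem}

\begin{proof}
For $\alpha\in S$ let $d_{\beta(\alpha)}$ be the middle coordinate of $f(d_\alpha)$. The preimage under $f$ of each set in (a) is a Borel subset of $D$, hence countable. So the function $\beta$ is countable-to-one. By Fodor's Lemma, $\beta(\alpha)\ge\alpha$ for unboundedly many $\alpha\in S$. By Lemma \ref{pres} we can choose such an $\alpha$ for which $c^e_\alpha$ is $f(d_\alpha)$-generic for all $e\notin R$.

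If $\beta(\alpha)>\alpha$, then $c^{(0,0)}_\alpha$ is recursive in $d_{\beta(\alpha)}$, hence in $f(d_\alpha)$, which is impossible. So $f(d_\alpha)=(\pi,d_\alpha,\bar x)$ for some $\pi$ and $\bar x$. The origin of $\pi$ is $i$, since the sets $S_n$ are disjoint. For each edge $e_l$ of $\pi$, the set $E(c^{e_l}_\alpha)$ contains the point $x_l$, which is recursive in $f(d_\alpha)$. Hence $e_l\in R$. Thus $\pi$ is a path from $i$ to $j$ with all its edges in $R$, and $i\preceq j$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
The recursive sequence $(\A_n)$ of real-time $1$-counter B\"uchi automata has the following properties.
\begin{enumerate}[\rm(1)]
\item $(\ZFC+\om_1^\LL<\om_1)$ Every $L(\A_n)$ is $\bP^0_2$-complete.
\item $(\ZFC+\om_1^\LL=\om_1)$ No $L(\A_n)$ is Borel.
\item For every quasi-order ${\preceq}\in\LL$ on $\N$, the ccc extension $\VV_\preceq$ of $\LL$ satisfies, for all $i$ and $j$,
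\[ i\preceq j\iff L(\A_i)\le_W L(\A_j)\iff L(\A_i)\le_B L(\A_j). \]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The set $D$ is countable, so $C_n$ is a $\bS^0_2$-set by (a). By (c) and Wadge's Theorem \cite[22.10]{Kec}, it is $\bS^0_2$-complete.

(2) The set $D_n$ is uncountable, so it is not Borel by Lemma \ref{thin}. Now use (b).

(3) It suffices to prove the equivalences for the sets $C_i$ and $C_j$. If $(i,j)\in R$, the generic real $g=g_{(i,j)}$ belongs to every $E(c^{(i,j)}_\alpha)$. Hence $C_i$ is reduced to $C_j$ by the map
\begin{equation}\label{prepend}
(\pi,y,\bar x)\longmapsto(i^\frown\pi,\ y,\ g^\frown\bar x),
\end{equation}
where $i^\frown\infty=\infty$. This map is continuous because $\pi\mapsto i^\frown\pi$ is injective.

Conversely, suppose $C_i\le_B C_j$. By (b) there is a Borel function $f$ with $f^{-1}(C_j)=D_i$. The set $S_i$ is still stationary, so Lemma \ref{key} gives $i\preceq j$.
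\end{proof}

A variant of the construction controls $\bS^1_1$-completeness as well.

\begin{thm}\label{top}
There is a recursive sequence $(\B_n)$ of automata with the following property. Let ${\preceq}\in\LL$ be a quasi-order on $\N$ such that $n\preceq 0$ for all $n$. Then in $\VV_\preceq$ no $L(\B_n)$ is Borel, $L(\B_0)$ is $\bS^1_1$-complete, and
\[ L(\B_i)\le_W L(\B_j)\iff i\preceq j. \]
\end{thm}

\begin{proof}
Let $W_j$ be the set of $(\pi,w,\bar x)\in Y$ such that $\pi$, read as a path to $j$, has origin $0$, $w\in\WO$, and $\bar x$ opens $\pi$ at every $\alpha$ with $\gamma_\alpha<|w|$. For $w\in\WO$, a list of the corresponding $d_\alpha$ and $c_\alpha$ is uniformly $\Delta^1_1$ in $w$. So $W_j$ is $\Pi^1_1$, and its part with $|w|\le\xi$ is Borel for each countable $\xi$. Let $\B_j$ be associated with
\[ C'_j=(\{0\}\times C_j)\cup(\{1\}\times W_j). \]
Work in $\VV_\preceq$. The set $C'_j$ is not Borel, since $C_j$ is not. The empty path shows that $\WO\le_W W_0$. If $(i,j)\in R$, the map \eqref{prepend} also reduces $W_i$ to $W_j$, so $C'_i\le_W C'_j$.

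For the converse we need the following fact: every closed set $F\subseteq 2^\om$ with $F\cap D$ uncountable contains an eventually zero word. Otherwise the words of $F$ have the form $0^{v(0)}10^{v(1)}1\cdots$ with $v$ in a compact subset of $\om^\om$. These $v$ are bounded by a single function $b$. By the definition of the $d_\alpha$, the function $b$ eventually dominates every constructible function. But by Lemma \ref{pres}, applied to a constant function, some $c^{(0,0)}_\alpha$ is $b$-generic. The increasing enumeration of its zeros is constructible and exceeds $b$ infinitely often, a contradiction.

Suppose now that $C'_i\le_W C'_j$ and $i\not\preceq j$. Then $0\not\preceq j$. Let $f$ be a continuous reduction of $D_i$ to $C'_j$. By Lemma \ref{key}, the $\alpha\in S_i$ with $f(d_\alpha)\in\{0\}\times C_j$ form a non-stationary set. (To apply the lemma, replace the values of $f$ in $\{1\}\times Y$ by a point outside $C_j$.) So uncountably many points of $D_i$ are sent into $\{1\}\times W_j$ with the same path $\pi$. Since $0\not\preceq j$, this path has an edge $e=e_l\notin R$. Let $x(d)$ be the coordinate $x_l$ of $f(d)$.

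Fix $\beta<\om_1$. The words sent into the part of $\{1\}\times W_j$ where $|w|\le\gamma_\beta$ form a Borel subset of $D$, which is countable. Hence the $\bS^0_2$-set $\{d\mid x(d)\in E(c^e_\beta)\}$ contains uncountably many points of $D$. By the fact above it contains an eventually zero word $q$. Thus every $E(c^e_\beta)$ contains a point $x(q)$ which is recursive in a fixed code of $f$. This contradicts Lemma \ref{pres}.
\end{proof}

Two models with the same reals agree on Wadge reducibility. The next theorem shows that a single new real, of any kind, can suffice for a change.

\begin{thm}\label{onereal}
There is an automaton $\mathcal{C}$ such that $\ZFC$ proves: $L(\mathcal{C})$ is not Borel, and it is $\bS^1_1$-complete if and only if there is a non-constructible real.
\end{thm}

\begin{proof}
Let $\mathcal{C}$ be associated with the $\Pi^1_1$-set
\[ C=\{(x,w)\in 2^\om\times 2^\om\mid w\in\WO,\ x\notin\LL_{|w|}\}. \]
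Its second projection is $\WO$, so it is not Borel. If $x\notin\LL$, then $w\mapsto(x,w)$ reduces $\WO$ to $C$.

Suppose that all reals are constructible and that a continuous $f=(f_0,f_1)$ reduces $\WO$ to $C$. Choose $\alpha$ such that $f$ has a code in $\LL_{\gamma_\alpha}$, and put $d=d_\alpha$ and $\xi=\gamma_\alpha+\om$. Then $f$ and $\xi$ have codes recursive in $d$, and $\LL_\xi$ contains every real recursive in $d$. So for $y$ recursive in $d$ we have $f_0(y)\in\LL_\xi$, and therefore
\[ y\in\WO\iff f_1(y)\text{ codes an ordinal }\eta<\xi\text{ with }f_0(y)\notin\LL_\eta. \]
The right-hand side is $\Delta^1_1(d)$. This is impossible, because the set of indices of $d$-recursive well-orders is $\Pi^1_1(d)$-complete.
\end{proof}

We now allow the models to have different ordinals. An \emph{end extension} of a model $M$ is an extension in which the sets of $M$ acquire no new elements. We use the following special case of the main theorem of Hamkins and Williams.

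\begin{thm}[\cite{HW}]\label{hw}
There is a $\Sigma_1$-formula $\varphi(x)$ of set theory with the following property. For every countable transitive model $M$ of $\ZFC$ and every $r\in M$, there is an end extension $M'\models\ZFC$ of $M$ in which $r$ is the only set satisfying $\varphi$. \qed
\end{thm}

Here $\varphi(x)$ says that $x$ is the first term of their universal finite sequence. Fix the standard $\Sigma^1_1$-set $U\subseteq 2^\om\times 2^\om$ whose sections $U_r$ are all the analytic sets.

\begin{thm}\label{universal}
There is an automaton $\mathcal{U}$ with the following property. For every countable transitive model $M$ of $\ZFC$ and every $r\in 2^\om\cap M$, some end extension $M'\models\ZFC$ of $M$ satisfies: if $U_r$ is not simple, then $L(\mathcal{U})\equiv_W U_r$.

In particular $L(\mathcal{U})$ can be made $\bS^1_1$-complete, $\bS^0_\xi$-complete or $\bP^0_\xi$-complete, for any $\xi$ with $2\le\xi<\om_1^M$.
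\end{thm}

\begin{proof}
The reals satisfying $\varphi$ form a $\Sigma^1_2$-set, provably in $\ZFC$. By the Novikov--Kondo Uniformization Theorem, this set is provably the injective projection of a $\Pi^1_1$-set $P\subseteq 2^\om\times 2^\om$. Let $\mathcal{U}$ be associated with
\[ C=\{(x,s,y)\mid (x,s)\in P,\ y\notin U_x\}. \]
In the model $M'$ of Theorem \ref{hw}, $P$ is a singleton $\{(r,s)\}$. The complement of $C$ is then the union of $\iota(U_r)$ and the complement of the range of $\iota$, where $\iota(y)=(r,s,y)$. Apply Lemma \ref{pad} and Corollary \ref{transfer} in $M'$.

For the last assertion, let $r$ be the canonical code of the standard complete set. In the Borel cases it is built from a well-order of type $\xi$ in $M$, which remains a well-order of type $\xi$ in $M'$.
\end{proof}

We turn to the limits of these results. The following facts are well known, compare \cite{KMS}.

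\begin{pro}\label{abs}
Let $V_1\subseteq V_2$ be transitive models of $\ZFC$ with the same ordinals.
\begin{enumerate}[\rm(1)]
\item A reduction of $L(\A)$ to $L(\B)$ in $V_1$ remains one in $V_2$, and so does a Borel code of $L(\A)$.
\item If the models have the same $\om_1$, they agree on whether $L(\A)$ is Borel.
\end{enumerate}
\end{pro}

\begin{proof}
The properties in (1) are $\Pi^1_2$, so Shoenfield's Absoluteness Theorem applies. For (2), let $f$ be a recursive reduction of the complement of $L(\A)$ to $\WO$. By boundedness, $L(\A)$ is Borel iff there is $\xi<\om_1$ such that $|f(y)|<\xi$ whenever $f(y)\in\WO$. This condition is $\Pi^1_2$ in a code of $\xi$.
\end{proof}

So an extension which preserves $\om_1$ can only add reductions, and it leaves the Borel languages as they are. Theorem \ref{main} shows that there is no further constraint on the order: any passage from a constructible quasi-order to a larger one is realized by $\VV_\preceq\subseteq\VV_{\preceq'}$. Also, end extensions cannot be replaced by generic extensions in Theorem \ref{universal}. If one forcing made $L(\mathcal{U})$ Borel and another made it $\bS^1_1$-complete, their product would make it both.

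If $0^\sharp$ exists, all non-Borel $\Sigma^1_1$-sets are complete, so all reducibilities between them hold. Theorem \ref{onereal} expresses one $\Sigma^1_3$ consequence of the existence of $0^\sharp$ as such a reducibility. We show that this is not always possible.

Say that a real $x$ \emph{kills} $\delta$ if $\LL_\delta[x]$ is not admissible. Let $\psi$ be the sentence ``some real kills every $\delta\in S_0$''. That $x$ fails to do so is a $\Sigma_1$ property of $x$, hence $\Sigma^1_2$, and so $\psi$ is $\Sigma^1_3$. An admissible set contains the order type of each well-order belonging to it. Therefore $\psi$ holds if $\om_1^\LL<\om_1$, and in particular if $0^\sharp$ exists. It fails in a Cohen extension of $\LL$, because there $S_0$ is stationary, while the ordinals not killed by a given real contain a club.

\begin{thm}\label{limit}
There is a generic extension of $\LL$ satisfying $\psi$ such that every reducibility $L(\A)\le_W L(\B)$ true in it is also true in $\LL[r]$, for $r$ a Cohen real over $\LL$. Hence no such reducibility is provably equivalent to $\psi$.
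\end{thm}

\begin{proof}
We use perfect trees whose branches destroy admissibility, in the manner of Sacks \cite{Sac}. Work in $\LL$. Let $\QQ$ be the set of perfect trees $T\subseteq 2^{<\om}$ such that every branch of $T$ kills every $\delta\in S_0$ with $T\notin\LL_\delta$. It is ordered by inclusion. It contains the full tree, and the restriction of a condition to a node is a condition. Let $\dot x$ name the generic branch, and let $\pi_T:2^\om\to[T]$ be the canonical homeomorphism.

For $\eta<\om_1$ let $\eta^*$ be the least element of $S_0$ above $\eta$. By Lemma \ref{levels}(2), $\LL_{\eta^*}$ satisfies $\ZFm$ and ``every set is countable''. Call a set \emph{$\eta$-good} if its elements kill all $\delta\in S_0$ with $\delta\le\eta$. We make three observations.
\begin{enumerate}[(i)]
\item A perfect tree $T\in\LL_{\eta^*}$ with $[T]$ $\eta$-good is a condition.
\item An uncountable $\eta$-good analytic set with a code in $\LL_{\eta^*}$ contains $[T]$ for some condition $T$. Indeed, it is uncountable in $\LL_{\eta^*}$ by $\Pi^1_1$-absoluteness. The proof of the perfect set theorem in that model gives a perfect subset with continuous witnesses of membership. So the inclusion is absolute, and (i) applies.
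\item If $T\in\QQ$, $x=\pi_T(u)$, $\delta\in S_0$ and $\LL_\delta[x]$ is admissible, then $T\in\LL_\delta$, and so $u\in\LL_\delta[x]$.
\end{enumerate}

\smallskip\noindent\emph{The generic real witnesses $\psi$.}
Let $T\in\QQ\cap\LL_\eta$ and let $w\in\LL_{\eta^*}$ code $\eta$. By (iii), the set $\{\pi_T(w\oplus u)\mid u\in 2^\om\}$ is $\eta$-good. By (ii), $T$ has an extension $T'$ with $[T']$ $\eta$-good. This last property is $\Pi^1_1$ in $T'$ and $w$, hence absolute. As $\eta$ can be taken arbitrarily large, $\dot x$ is forced to kill all of $S_0$.

\smallskip\noindent\emph{Names are read continuously.}
We claim that for each condition $T$ and each nice name $\dot a$ for an element of $\om^\om$, some $T'\subseteq T$ forces $\dot a=g(\dot x)$ for a continuous $g:[T']\to\om^\om$. Otherwise the least counterexample $(T,\dot a)$ is definable in $\LL_{\om_3}$. The definable elements of $\LL_{\om_3}$ collapse to some $\LL_{\gamma_\delta}$ with $\delta\in S_1$, and $\om_1$ collapses to $\delta$. Thus $\delta\notin S_0$. Also $\gamma_\delta<\delta^*$, since $\delta$ is countable in $\LL_{\delta^*}$.

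Let $n\in\N$ and $\eta<\delta$. By elementarity, every condition in $\LL_\delta$ has two extensions in $\LL_\delta$ which have incompatible stems, decide $\dot a\restriction n$, and have $\eta$-good sets of branches. The restrictions of these notions to $\LL_\delta$ belong to $\LL_{\gamma_\delta}$. In $\LL_{\delta^*}$, choose an increasing sequence $(\eta_n)$ cofinal in $\delta$. Starting from $T_\emptyset=T$, let $T_{s0},T_{s1}$ be such extensions of $T_s$, for $n=|s|$ and $\eta=\eta_n$. The fusion $T'=\bigcap_n\bigcup_{|s|=n}T_s$ belongs to $\LL_{\delta^*}$, and $[T']$ is $\delta$-good because $\delta\notin S_0$. By (i), $T'$ is a condition. It forces that $\dot a$ is determined by the trees $T_s$ through which $\dot x$ passes, a contradiction.

\smallskip\noindent\emph{Reductions pass to the Cohen extension.}
Let $A=a^{-1}(\WO)$ and $B=b^{-1}(\WO)$ be $\Pi^1_1$-subsets of $2^\om$, with $a$ and $b$ recursive. Suppose that $A\le_W B$ in a $\QQ$-generic extension. By the previous step there are $T\in\QQ$ and a continuous $g:[T]\times 2^\om\to 2^\om$, coded in $\LL$, such that $T$ forces that $g(\dot x,\cdot)$ reduces $A$ to $B$. Choose a countable $\eta_0$ such that $\LL_{\eta_0}$ contains $T$ and a code of $g$, and let $w$ be the $<_\LL$-least code of $\eta_0$. We show that in $\LL[r]$ the map
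\[ y\longmapsto g(\pi_T(w\oplus y\oplus r),\,y) \]
reduces $A$ to $B$.

If not, there is $x=\pi_T(w\oplus y\oplus r)$ such that exactly one of $a(y)$ and $b(g(x,y))$ is in $\WO$. Let $\eta_1<\om_1=\om_1^\LL$ be its order type, and put $\eta=\max(\eta_0,\eta_1)$. Let $Z$ be the set of all $x'=\pi_T(w\oplus y'\oplus r')$ such that the corresponding one of $a(y')$ and $b(g(x',y'))$ codes $\eta_1$ and the other is not in $\WO$. This set is analytic with a code in $\LL_{\eta^*}$. In $\LL[r]$ it contains the non-constructible real $x$, so by $\Pi^1_1$-absoluteness it is uncountable in $\LL$.

In $\LL$ the set $Z$ is $\eta$-good. Indeed, let $x'\in Z$ and $\delta\in S_0$, with $\LL_\delta[x']$ admissible. By (iii), $w$ and $y'$ belong to $\LL_\delta[x']$, and so $\eta_0<\delta$. Then $a(y')$ and $b(g(x',y'))$ belong to $\LL_\delta[x']$ too, and so $\eta_1<\delta$. By (ii), some extension of $T$ forces $\dot x\in Z$. It then forces that $g(\dot x,\cdot)$ is not a reduction, a contradiction.

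Taking for $A$ and $B$ the complements of $L(\A)$ and $L(\B)$ gives the theorem.
\end{proof}

We have used only two facts about automata: their languages are $\Sigma^1_1$, and they satisfy Proposition \ref{sim}. This gives our last statement.

\begin{cor}
Theorems \ref{main}, \ref{top}, \ref{onereal}, \ref{universal} and \ref{limit} hold for infinitary rational relations accepted by $2$-tape B\"uchi automata, and for languages of infinite pictures recognized by B\"uchi tiling systems. \qed
\end{cor}

\section{Concluding remarks}

For a fixed sequence of $1$-counter B\"uchi automata, ccc forcing over $\LL$ can impose any Wadge order on the accepted languages. When ill-founded $\om$-models are allowed, the degree of a single language can be prescribed.

Two questions remain open here. We have not proved that Borel reductions can be excluded in Theorem \ref{top}, as they are in Theorem \ref{main}. Also, the sentence $\psi$ of Theorem \ref{limit} can always be forced, so that theorem does not rule out a weaker form of universality. Given a $\Sigma^1_3$ sentence, is there an automaton whose language, in the absence of $0^\sharp$, can be forced to be $\bS^1_1$-complete exactly when the sentence can be forced?

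\end{document}
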